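\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Epistemic Entanglement of Coupled Oscillators:\\
A Classification and a Sharp Ground-State Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A non-generating partition of phase space leaves an observer with epistemically pure states that are not points. An example with two resonant oscillators has suggested that such states can be entangled. We prove that almost all of them are entangled, for every observable of an indecomposable harmonic network or an anharmonic chain under continuous observation. For networks this also holds for all but countably many sampling periods. With mutual information as the measure of entanglement, three cases occur. A discrete state has entanglement equal to its entropy. Any other singular state has infinite entanglement. A state with a density has positive entanglement, which in a harmonic network is at least twice the R\'enyi-2 entanglement entropy of the quantum ground state. This bound is optimal.
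\end{abstract}

\section{Introduction}

Two quantum systems are entangled if their joint state is pure while the states of the parts are mixed. A point in a classical phase space never has this property. But an observer who records one observable along a trajectory may be unable to identify the point, and the sharpest states available are then extended. Such \emph{epistemically pure} states give rise to complementary observables \citep{GA06}, and \citet{AGF11} conjectured that they can also be entangled.

This was supported by \citet{GFA13} with an example. Two harmonic oscillators with normal frequencies in the ratio $2:1$ are sampled once per fast period, and the sign of a normal coordinate is recorded. The example leaves open whether the effect survives detuning, which partitions produce it, and how strong it is.

Classical counterparts of entanglement have also been studied for prescribed distributions. \citet{BRS12} recovered Gaussian quantum mechanics by postulating an epistemic restriction; see \citet{SDD26} for a recent comparison of the two theories. Phase space mutual information was examined for particular evolving ensembles by \citet{AVAF04} and \citet{KK24}, and for thermal harmonic lattices by \citet{CEPD06}. \citet{DKS23} matched classical and quantum entropies for highly excited oscillators. In those works the state is chosen. Here it is produced by an arbitrary measurable partition, and it is often singular.

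In this paper we classify the epistemically pure states of harmonic networks and anharmonic chains, for all observables and all invariant densities (Theorem~\ref{thm}). Under a stricter definition of entanglement than that of \citet{GFA13}, a partition produces entanglement if and only if it is not generating. In a harmonic network, almost every pure state that is not discrete has at least the mutual information of the Wigner function of the quantum ground state.

The proof has two main parts, each with precursors. The first shows that singular continuous states have infinite mutual information at almost all times. It is a counterpart, for measure classes and nonlinear flows, of the characterization of Gaussians by independence \citep{Kac39}. The averaged product of marginals that we use appears in the Euclidean theorem of \citet{Cou24}, which concerns its exact fixed points. We iterate it along a tree, as in the expansion of \citet{Wild51} for the Boltzmann equation.

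The second part is the ground-state bound. For stationary Gaussian states it can be read off from the geometric-mean argument of \citet{LHAW16}. The idea of bounding mutual information at several times by a Brascamp--Lieb inequality is due to \citet{DT21} and \citet{DH22}, who treated unstable quantum dynamics. We show that for stable dynamics the ground state puts the inequality into its geometric form, which gives the exact constant.

Section~\ref{sec:sep} introduces the systems and the measure of entanglement. Section~\ref{sec:quant} constructs the epistemically pure states and derives two consequences of the coupling. Section~\ref{sec:flow} follows the entanglement of a state along the flow. Section~\ref{sec:ent} proves the classification and returns to two oscillators. Section~\ref{sec:concl} concludes.

\section{Separability and Entanglement in Oscillator Systems}
\label{sec:sep}

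Consider the Hamiltonian $H=\frac12|p|^2+V(q)$ on $X=\R^{2N}$. The oscillators are divided into two nonempty groups $A$ and $B$, and we write $x=(q,p)=(x_A,x_B)$. Let $\Pi$ be the projection of $\R^N$ onto the coordinates in $A$, and let $\hat\Pi=\diag(\Pi,\Pi)$. We treat two classes of systems.

A \emph{network} has $V=\frac12 q\cdot Kq$ with $K$ symmetric and positive definite. We always assume it to be \emph{indecomposable}: no subspace of $\R^N$ other than $0$ and $\R^N$ is invariant under both $K$ and $\Pi$. This means that orthogonal changes of coordinates within $A$ and within $B$ cannot split the system into two non-interacting systems. In particular, $[\Pi,K]\ne0$.

A \emph{chain} has $A=\{1,\dots,m\}$ and $V=\sum_{i=1}^{N-1}V_i(q_i,q_{i+1})$. The $V_i$ are real analytic, $\partial_1\partial_2V_i$ vanishes nowhere, and $V$ is bounded below. Examples are the $\varphi^4$ chain and the pinned Toda and $\beta$-Fermi--Pasta--Ulam chains.

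In both classes the flow $\Phi^t(x)$ exists for all times and is real analytic in $(t,x)$.

\subsection{The Quantum Ground State}

For a network put $\Omega=K^{1/2}$, whose eigenvalues $\omega_1,\dots,\omega_N$ are the normal frequencies. The Wigner function of the quantum ground state is the centered Gaussian with covariance $\hbar\Sigma/2$, where
\[
 \Sigma=\diag(\Omega^{-1},\Omega),\qquad \det\Sigma=1 .
\]
Let $\Sigma_A,\Sigma_B$ be the blocks belonging to $x_A,x_B$. Jacobi's identity $\det(\Omega^{-1})_{AA}=\det\Omega_{BB}/\det\Omega$ gives
\begin{equation}\label{eq:E0}
 E_0:=\ln\frac{\det\Omega_{AA}\,\det\Omega_{BB}}{\det\Omega}
 =\ln\det\Sigma_A=\ln\det\Sigma_B .
\end{equation}
Since $\Omega$ is not block diagonal, $E_0>0$ by Fischer's inequality. The reduced ground state $\hat\rho_A$ has purity $(\det\Sigma_A)^{-1/2}$ \citep{AGS12}. Hence $E_0=-2\ln\tr\hat\rho_A^2$ is twice its R\'enyi-2 entropy. It does not depend on $\hbar$.

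\subsection{Classical States}

A classical state is a Borel probability measure $\nu$ on $X$. Its marginals are $\nu_A,\nu_B$, and its time evolution is $\nu_t=\Phi^t_*\nu$. It is \emph{separable} if $\nu=\nu_A\otimes\nu_B$. We measure inseparability by the mutual information
\[
 E(\nu)=\int\ln\frac{\mathrm d\nu}{\mathrm d(\nu_A\otimes\nu_B)}\dd\nu ,
\]
with $E(\nu)=\infty$ unless $\nu\ll\nu_A\otimes\nu_B$. The functional $E$ is nonnegative, vanishes exactly on separable states, and is lower semicontinuous under weak convergence. By (\ref{eq:E0}), the centered Gaussian $\gamma$ with covariance $\Sigma$ has $E(\gamma)=E_0$.

Densities and singularity always refer to Lebesgue measure. A state is \emph{discrete} if it is carried by a countable set, and $S(\nu)$ then denotes its Shannon entropy.

\section{Epistemic Quantization of Coupled Oscillators}
\label{sec:quant}

\subsection{Phase Space Partitions}

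Fix a flow-invariant state $\mu$ with a density, for instance a Gibbs state, and a Borel observable $f:X\to\R^k$. Finite partitions correspond to observables with finitely many values. We record $f$ at the times $t\in\mathbb T$, where $\mathbb T=\tau\Z$ for \emph{sampling} with period $\tau$ and $\mathbb T=\mathbb Q$ for \emph{continuous observation}. (The proof of Theorem~\ref{thm} shows that irrational times add nothing, up to null sets.) The finest dynamic refinement has the cells
\[
 C(x)=\{y: f(\Phi^ty)=f(\Phi^tx)\text{ for all }t\in\mathbb T\}.
\]
Let $\mathcal F$ be the $\sigma$-algebra generated by the record. The \emph{epistemically pure states} are the conditional measures $\rho_x$ of $\mu$ given $\mathcal F$ \citep[Ch.~5]{EW11}. Outside a null set, $\rho_x$ is carried by $C(x)$ and depends only on this cell. If $\mu(C(x))>0$, it is the normalized restriction of $\mu$ to the cell, as in \citet{GFA13}. The partition is \emph{generating} if $\rho_x=\delta_x$ for $\mu$-almost every $x$.

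For a network we call $\tau$ \emph{non-resonant} if, for integers $n_j$,
\[
 \tau\sum_j n_j\omega_j\in2\pi\Z\quad\text{implies}\quad\sum_j n_j\omega_j=0 .
\]
This excludes countably many $\tau$ and places no condition on the frequency ratios. By Kronecker's theorem, the powers of $\Phi^\tau$ are then dense in the closure $G$ of the matrix group $\{\Phi^t\}$, which is a torus.

\subsection{Two Consequences of the Coupling}

For $z\in X$ let $\Psi_t=\mathrm D\Phi^t(z)$, and define the projections $\Pi_t(z)=\Psi_t^{-1}\hat\Pi\Psi_t$.

\begin{lemma}\label{lem:coupling}
Networks and chains have the following properties.
\begin{enumerate}
\item[(a)] If $a\neq b$, then $(\Phi^ta)_A\ne(\Phi^tb)_A$ and $(\Phi^ta)_B\ne(\Phi^tb)_B$ for all but countably many $t$.
\item[(b)] For every $z$, no subspace other than $0$ and $X$ is invariant under all $\Pi_t(z)$, $t\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
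By analyticity, an equality in (a) that holds at uncountably many times holds at all times. For $N\times N$ matrices we use the notation
\[
 L=\begin{pmatrix}0&1\\-K&0\end{pmatrix},\qquad
 J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
 n(M)=\begin{pmatrix}0&0\\M&0\end{pmatrix}.
\]

\emph{Networks.} Here $\Psi_t=e^{tL}$. Let $\mathfrak A$ be the unital real algebra generated by the $\Pi_t$. It is invariant under conjugation by $e^{tL}$, hence under $Y\mapsto[L,Y]$. It is also invariant under the anti-automorphism $Y\mapsto J^{-1}Y^TJ$, which fixes each $\Pi_t$. Put $\mathfrak I=\{M:n(M)\in\mathfrak A\}$. The identities
\begin{gather*}
 [L,\diag(M,M)]=n([M,K]),\qquad [L,n(M)]=\diag(M,-M),\\
 n(M')\diag(M,-M)=n(M'M),\qquad J^{-1}n(M)^TJ=-n(M^T)
\end{gather*}
show that $\mathfrak I$ contains $[\Pi,K]\ne0$ and is closed under products and transposition. It therefore contains an orthogonal projection $Q\ne0$ with $M=QMQ$ for all $M\in\mathfrak I$, namely the range projection of $\sum_i M_iM_i^T$ for a basis $(M_i)$.

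Now $\mathfrak A$ contains $\diag(Q,-Q)$ and its square, so $[Q,K]\in\mathfrak I$. Also $[\Pi,Q]\in\mathfrak I$, because $[\hat\Pi,n(Q)]=n([\Pi,Q])$. Since $Q[Q,M]Q=0$ for every matrix $M$, both commutators vanish. Indecomposability gives $Q=1$.

Thus $\mathfrak A$ contains $\Lambda=\diag(1,-1)$ and $L=\frac12[L,\Lambda]\Lambda$. A subspace invariant under $\Lambda$ has the form $U\oplus U'$. Invariance under $L$ gives $KU\subset U'\subset U$, so $U'=U$ is invariant under $K$. Invariance under $\hat\Pi$ then forces $U=0$ or $U=\R^N$. This proves (b). If (a) failed, $a-b$ would span a line invariant under all $\Pi_t$.

\emph{Chains.} Suppose two trajectories agree on $A$ at all times. As $\partial_1V_m$ is strictly monotone in its second argument, the equation of motion for $q_m$ shows that they agree in $q_{m+1}$. Continuing along the chain gives $a=b$. The argument for $B$ is symmetric, which proves (a).

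The linearized equation is $\ddot\xi=-K(t)\xi$, where $K(t)$ is the Hessian of $V$ along the trajectory of $z$. This matrix is tridiagonal, and the entries next to its diagonal never vanish. Hence a solution with $\xi_m\equiv\xi_{m+1}\equiv0$ is zero.

Let $T\ne0$ be invariant under all $\Pi_t$, and thus also under $\dot\Pi_t$. Then $\Psi_tT$ is invariant under $\hat\Pi$ and under $n([\Pi,K(t)])$, where
\[
 [\Pi,K(t)]=K_{m,m+1}(t)\,(e_me_{m+1}^T-e_{m+1}e_m^T).
\]
Put $k_i(t)=\Psi_t^{-1}(0,e_i)$. For every solution $\xi$ with initial data in $T$ it follows that
\[
 \xi_{m+1}(t)\,k_m(t)\in T,\qquad \xi_m(t)\,k_{m+1}(t)\in T .
\]
Take a nonzero such solution, say with $\xi_m\not\equiv0$; the other case is symmetric. The zeros of $\xi_m$ are isolated, so $k_{m+1}(t)\in T$ for all $t$ by continuity. The solution with initial data $k_{m+1}(0)$ has $\xi_{m+1}\not\equiv0$, so $k_m(t)\in T$ for all $t$ as well. Since $\Psi_t$ is symplectic, a vector symplectically orthogonal to $T$ starts a solution with $\xi_m\equiv\xi_{m+1}\equiv0$, and is therefore zero. Hence $T=X$.
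\end{proof}

\section{Entanglement along the Flow}
\label{sec:flow}

The results of this section concern an individual state and do not involve a partition.

\subsection{Singular States}

\begin{proposition}\label{prop:disc}
If $\nu$ is discrete, then $E(\nu_t)=S(\nu)$ for all but countably many $t$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:coupling}(a), outside a countable set of times distinct atoms of $\nu_t$ differ in both $x_A$ and $x_B$. If the weights are $w_i$, then $E(\nu_t)=\sum_i w_i\ln(w_i/w_i^2)$.
\end{proof}

For other singular states we use the \emph{recombination} of two points at time $t$,
\[
 R_t(x,y)=\Phi^{-t}\big((\Phi^tx)_A,(\Phi^ty)_B\big).
\]
It satisfies $R_t(z,z)=z$, and its two partial derivatives at $(z,z)$ are $\Pi_t(z)$ and $1-\Pi_t(z)$. Define $Z_0(x)=x$ and
\[
 Z_{k+1}(\mathbf x,\mathbf x';\mathbf t,\mathbf t',s)
 =R_s\big(Z_k(\mathbf x;\mathbf t),Z_k(\mathbf x';\mathbf t')\big).
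\]
Thus $Z_k$ is an analytic function of $2^k$ points and $2^k-1$ times.

\begin{lemma}\label{lem:rank}
Let $a\ne b$ and $1\le k\le 2N$. There are $\mathbf x\in\{a,b\}^{2^k}$ and $\mathbf t$ at which the derivative of $Z_k$ with respect to the times has rank at least $k$.
\end{lemma}

\begin{proof}
If $R_t(a,b)$ were a constant $z$, Lemma~\ref{lem:coupling}(a) would give both $z=a$ and $z=b$. This settles $k=1$.

Suppose the claim holds for some $k<2N$ at $(\mathbf x;\mathbf t)$. Let $z=Z_k(\mathbf x;\mathbf t)$, and let $T\neq0$ be the range of the derivative. At $(\mathbf x,\mathbf x;\mathbf t,\mathbf t,s)$, the range of the derivative of $Z_{k+1}$ contains
\[
 \Pi_s(z)T+(1-\Pi_s(z))T\supset T .
\]
Unless $T=X$, Lemma~\ref{lem:coupling}(b) provides an $s$ for which this inclusion is strict.
\end{proof}

\begin{proposition}\label{prop:sing}
If $\nu$ has a nonzero singular continuous part, then $E(\nu_t)=\infty$ for almost every $t$.
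\end{proposition}

\begin{proof}
Let $\nu'$ be that part. Among the connected analytic submanifolds of $X$ with positive $\nu'$-measure, choose one of least dimension, $\mathcal M$. Its dimension is positive because $\nu'$ has no atoms. Let $\sigma$ be the normalized restriction of $\nu'$ to $\mathcal M$. Let $\lambda_k$ be the law of $Z_k$ when the points have law $\sigma$, the times are standard normal, and all are independent.

\emph{Step 1: $\lambda_{2N}$ has a density.} Let $h\not\equiv0$ be analytic on $\mathcal M$. At each zero of $h$, in local coordinates, some partial derivative of order $\ge0$ vanishes and has nonzero gradient. The zero set is therefore covered by countably many connected analytic submanifolds of lower dimension, and it is $\sigma$-null by minimality. Applying this to one variable at a time shows that a nonzero analytic function on $\mathcal M^r$ is nonzero $\sigma^{\otimes r}$-almost everywhere.

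By Lemma~\ref{lem:rank}, some $2N\times2N$ minor of $\mathrm D_{\mathbf t}Z_{2N}$ is nonzero at a point $(\mathbf x^*;\mathbf t^*)$ with all entries of $\mathbf x^*$ in $\mathcal M$. It is then nonzero at $(\mathbf x;\mathbf t^*)$ for almost every $\mathbf x$. For each such $\mathbf x$, analyticity makes it nonzero for almost every $\mathbf t$. So $Z_{2N}(\mathbf x;\cdot)$ is a submersion almost everywhere, and it maps the Gaussian law of the times to a measure with a density. Averaging over $\mathbf x$ proves the claim.

\emph{Step 2: finite mutual information would give $\sigma\ll\lambda_{2N}$.} Suppose $E(\nu_t)<\infty$ on a set of times of positive measure. For these times,
\[
 \sigma_t\ll\nu_t\ll(\nu_t)_A\otimes(\nu_t)_B .
\]
A measure that has a density with respect to some product measure also has one with respect to the product of its own marginals. Indeed, it is carried by the rectangle on which both marginal densities are positive, and there the two products are equivalent. Hence $\sigma_t\ll(\sigma_t)_A\otimes(\sigma_t)_B$, which says that $\sigma\ll(R_t)_*(\sigma\otimes\sigma)$.

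A $\lambda_1$-null set is null for $(R_t)_*(\sigma\otimes\sigma)$ at almost every $t$, hence at one of these times. Therefore $\sigma\ll\lambda_1$. If $\sigma\ll\lambda_k$, then $\sigma\otimes\sigma\ll\lambda_k\otimes\lambda_k$, and recombining at a Gaussian time gives $\lambda_1\ll\lambda_{k+1}$. By induction, $\sigma\ll\lambda_{2N}$.

Since $\sigma$ is singular, this contradicts Step 1.
\end{proof}

\subsection{States with Densities}

\begin{proposition}\label{prop:dens}
If $\nu$ has a density, the times at which $\nu_t$ is separable have no accumulation point.
\end{proposition}

\begin{proof}
Otherwise, after a shift of time, $\nu_{t_j}$ is separable along a sequence $0\ne t_j\to0$. By continuity, so is $\nu$. The measures $\nu_{t_j}\otimes\nu_{t_j}$ and $\nu\otimes\nu$ are then invariant under the map $\kappa$ that exchanges the $B$ components of two points.

For $\varphi\in C_c^1(X\times X)$, the function $t\mapsto\int(\varphi-\varphi\circ\kappa)\dd(\nu_t\otimes\nu_t)$ is differentiable and vanishes at $0$ and at each $t_j$. Its derivative at $0$ therefore vanishes. If $Y$ is the Hamiltonian vector field of two copies of the system, this reads
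\[
 \int(Y-\kappa_*Y)\varphi\dd(\nu\otimes\nu)=0 .
\]
The kinetic terms cancel. With $\mathbf q=(q,q')$ and $\mathbf p=(p,p')$ we have $Y-\kappa_*Y=b(\mathbf q)\cdot\nabla_{\mathbf p}$, where
\[
 b=-\nabla\big[V(q_A,q_B)+V(q_A',q_B')-V(q_A,q_B')-V(q_A',q_B)\big].
\]
Take $\varphi=\chi(\mathbf q)\psi(\mathbf p/r)\arctan(b\cdot\mathbf p)$, with smooth compactly supported $\chi,\psi\ge0$ and $\psi(0)=1$. Letting $r\to\infty$ gives
\[
 \int\frac{\chi\,|b|^2}{1+(b\cdot\mathbf p)^2}\dd(\nu\otimes\nu)=0 ,
\]
so $b=0$ almost surely. But $b$ is analytic, and it is not identically zero because $A$ and $B$ interact. Its zero set is Lebesgue null, a contradiction.
\end{proof}

The quantitative bound rests on the geometric Brascamp--Lieb inequality \citep{Ball89,Bar98}. Let $C_i:\R^d\to\R^{d_i}$ be finitely many linear maps with $C_iC_i^T=1$, and let $c_i>0$ satisfy $\sum_ic_iC_i^TC_i=1$. Then for integrable $h_i\ge0$,
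\begin{equation}\label{eq:BL}
 \int_{\R^d}\prod_ih_i(C_iy)^{c_i}\dd y\le\prod_i\Big(\int h_i\Big)^{c_i}.
\end{equation}
The passage from (\ref{eq:BL}) to entropies below is the duality of \citet{CC09}.

\begin{proposition}\label{prop:vac}
In a network, every state $\nu$ with a density satisfies
\[
 \liminf_{u\to\infty}\frac1u\int_0^uE(\nu_t)\dd t\ \ge\ E_0 .
\]
No condition on the moments or the entropy of $\nu$ is needed.
\end{proposition}

\begin{proof}
\emph{Step 1: a resolution of the identity.} In the coordinates $y=\Sigma^{-1/2}x$ the flow is orthogonal,
\[
 U_t=\Sigma^{-1/2}\Phi^t\Sigma^{1/2}
 =\begin{pmatrix}\cos\Omega t&\sin\Omega t\\-\sin\Omega t&\cos\Omega t\end{pmatrix}.
\]
Define $C_Ay=\Sigma_A^{-1/2}(\Sigma^{1/2}y)_A$, and $C_B$ likewise. Then $C_AC_A^T=1$ and $C_BC_B^T=1$. Let $Q_\pm$ be the orthogonal projection onto $\Omega^{\pm1/2}\R^A$. The orthogonal complement of this space is $\Omega^{\mp1/2}\R^B$, so
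\[
 C_A^TC_A=\diag(Q_-,Q_+),\qquad C_B^TC_B=\diag(1-Q_+,1-Q_-).
\]
Their sum is $P=1+\diag(\Delta,-\Delta)$ with $\Delta=Q_--Q_+$.

In an orthonormal eigenbasis of $\Omega$, each entry of $U_t^T\diag(\Delta,-\Delta)U_t$ has the form
\[
 \pm\Delta_{jk}\cos((\omega_j+\omega_k)t)\quad\text{or}\quad\Delta_{jk}\sin((\omega_j+\omega_k)t).
\]
Since $\omega_j+\omega_k>0$, the time average of $U_t^TPU_t$ is the identity.

\emph{Step 2: reduction to finitely many terms.} The flow equidistributes in the torus $G$ with respect to Haar measure. Writing $U_g=\Sigma^{-1/2}g\Sigma^{1/2}$, we obtain $\int_GU_g^TPU_g\dd g=1$. As $E$ is nonnegative and lower semicontinuous, the lower limit in the proposition is at least $\bar E=\int_GE(g_*\nu)\dd g$. We may assume $\bar E<\infty$.

The mean of an integrable finite-dimensional random vector lies in the convex hull of its values. Apply this to $g\mapsto(U_g^TPU_g,E(g_*\nu))$ on the set where $E(g_*\nu)$ is finite. We get finitely many $g_j\in G$ and $c_j>0$ with $\sum_j c_j=1$ and
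\begin{equation}\label{eq:res}
 \sum_jc_jU_{g_j}^TPU_{g_j}=1,\qquad \sum_jc_jE((g_j)_*\nu)=\bar E .
\end{equation}

\emph{Step 3: the estimate.} Let $w$ be the density of $\nu$, and let $\alpha_j,\beta_j$ be the marginal densities of $(g_j)_*\nu$. Put
\[
 F(x)=\prod_j\big[\alpha_j((g_jx)_A)\,\beta_j((g_jx)_B)\big]^{c_j}.
\]
Each $g_j$ preserves volume, so Jensen's inequality gives
\[
 \bar E=\int w\ln\frac wF\dd x\ge-\ln\int F\dd x .
\]
Substitute $x=\Sigma^{1/2}y$, which has Jacobian $1$. Then $(g_jx)_A=\Sigma_A^{1/2}C_AU_{g_j}y$, and likewise for $B$. By (\ref{eq:res}), inequality (\ref{eq:BL}) applies to the maps $C_AU_{g_j}$ and $C_BU_{g_j}$, each with weight $c_j$. The corresponding functions $\alpha_j\circ\Sigma_A^{1/2}$ and $\beta_j\circ\Sigma_B^{1/2}$ have integrals $(\det\Sigma_A)^{-1/2}$ and $(\det\Sigma_B)^{-1/2}$. Hence
\[
 \int F\dd x\le(\det\Sigma_A\det\Sigma_B)^{-1/2}=e^{-E_0},
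\]
and $\bar E\ge E_0$.
\end{proof}

\section{Epistemic Entanglement}
\label{sec:ent}

\subsection{Definition and Classification}

We call an epistemically pure state \emph{entangled} if it is not separable. Distinct pure states live on disjoint cells, so a pure state is not a mixture of other pure states. In particular, an entangled one is not a mixture of separable pure states, just as in quantum theory.

The criterion of \citet{GFA13} asks that the state fail to be pure for some local observable. Ours implies it: the marginals of an inseparable state are not point masses, so some two-valued local observable has positive dispersion. The converse fails, as Section~\ref{sec:ex} shows.

\begin{theorem}\label{thm}
Consider a network or a chain, an invariant state $\mu$ with a density, and any Borel observable $f$. Let $f$ be observed continuously or, for a network, with a non-resonant sampling period. Then for $\mu$-almost every $x$ exactly one of the following holds.
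\begin{enumerate}
\item[(i)] $\rho_x$ is discrete, and $E(\rho_x)=S(\rho_x)$.
\item[(ii)] $\rho_x$ has a density and is stationary, and $E(\rho_x)>0$. For a network, $E(\rho_x)\ge E_0$.
\item[(iii)] $\rho_x$ is singular but not discrete, and $E(\rho_x)=\infty$.
\end{enumerate}
Consequently, almost every pure state that is not a point is entangled. Entangled pure states occur with positive probability if and only if the partition is not generating. For every network, $E_0$ is the largest bound in (ii) that is valid for all $\mu$ and all nonconstant $f$.
\end{theorem}

\begin{proof}
\emph{Step 1: invariance.} The closed subspace $L^2(\mathcal F,\mu)$ is invariant under composition with $\Phi^s$ for $s\in\mathbb T$. Under either hypothesis, every $\Phi^t$ is a pointwise limit of such maps. The composition operators then converge on bounded continuous functions and, being isometries, on all of $L^2(\mu)$. So $\mathcal F$ is invariant under the whole flow, up to null sets. Uniqueness of conditional measures gives, for each real $t$,
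\begin{equation}\label{eq:equi}
 \Phi^t_*\rho_x=\rho_{\Phi^tx}\qquad\text{for $\mu$-almost every }x .
\end{equation}

\emph{Step 2: cells of positive measure.} Only countably many cells have positive Lebesgue measure. Discard those among them that are $\mu$-null. Each remaining cell is either Lebesgue null, so that its pure state is singular, or has positive $\mu$-measure, so that its pure state has a density.

A cell $C$ of the second kind is an atom of $\mathcal F$, and so is $\Phi^tC$ up to a null set. The continuous function $t\mapsto\mu(C\triangle\Phi^tC)$ thus takes only the values $0$ and $2\mu(C)$, and it must vanish. Hence the pure state on $C$ is stationary. Propositions~\ref{prop:dens} and~\ref{prop:vac} give (ii).

\emph{Step 3: singular states.} Let $\mathcal N$ be the set of singular states that either are discrete with $E\ne S$, or are not discrete and have $E<\infty$. It is a Borel set, since the Lebesgue decomposition is measurable \citep{DF64}. The flow preserves the type of a state and its entropy $S$. By Propositions~\ref{prop:disc} and~\ref{prop:sing}, every state $\nu$ therefore has $\nu_t\notin\mathcal N$ for almost every $t$. Invariance of $\mu$, equation (\ref{eq:equi}) and Fubini's theorem yield
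\[
 \mu\{x:\rho_x\in\mathcal N\}
 =\int_0^1\mu\{x:\Phi^t_*\rho_x\in\mathcal N\}\dd t=0 .
\]
This proves (i) and (iii). The two consequences follow because $S$ vanishes only on point masses.

\emph{Step 4: optimality.} Take $\mu=\gamma$, which is invariant because $U_t$ is orthogonal. Let $f$ be the indicator of $C=\{H\le r\}$. Then $C$ is a cell. If $s_r$ is the entropy of the binary variable $f$, the chain rule for conditional mutual information gives
\[
 \gamma(C)\,E(\gamma(\cdot\,|C))\le I(x_A:x_B\,|\,f)\le E(\gamma)+s_r=E_0+s_r .
\]
As $r\to\infty$ we have $\gamma(C)\to1$ and $s_r\to0$. So $E(\gamma(\cdot\,|C))\to E_0$.
\end{proof}

Indecomposability is necessary. If a network splits into two non-interacting systems, take a Gibbs state and observe the first system completely and the second not at all. The pure states are singular and have no atoms, but their mutual information is finite.

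For an arbitrary sampling period, in either class of systems, the pure states are still singular or have densities. Propositions~\ref{prop:disc}--\ref{prop:dens} then show that each one that is not a point is inseparable at almost every instant of its evolution.

\subsection{Example: Two Coupled Harmonic Oscillators}
\label{sec:ex}

Consider the system of \citet{GFA13},
\[
 V=\tfrac12\omega^2(q_1^2+q_2^2)+\tfrac14\eta^2(q_1-q_2)^2 ,
\]
now with arbitrary $\omega>0$ and $\eta\neq0$. It is indecomposable, its normal frequencies are $\omega$ and $\tilde\omega=\sqrt{\omega^2+\eta^2}$, and (\ref{eq:E0}) becomes
\[
 E_0=\ln\frac{(\omega+\tilde\omega)^2}{4\omega\tilde\omega}.
\]
Let $\mu$ be a Gibbs state and $\tau$ non-resonant. All three cases of the theorem occur.

For $f=q_1^2$, density in $G$ shows that the record determines $q_1(t)^2$ for all $t$. By analyticity and Lemma~\ref{lem:coupling}(a), it determines $x$ up to sign. Thus $\rho_x=\frac12(\delta_x+\delta_{-x})$ and $E(\rho_x)=\ln2$. If $f$ is the indicator of an energy window, both pure states are of type (ii).

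Now let $f=\Theta(\ell(x))$, with the Heaviside function $\Theta$ and a nonzero linear form $\ell$. This covers all eight coarse-grained observables that \citet{GFA13} introduce for this system. The cells are unions of rays. The conditional measures of $\mu$ on rays have no atoms, so neither have their mixtures $\rho_x$. For almost every $x$, the function $\ell(\Phi^tx)$ is a nonzero trigonometric sum of mean zero, and so it changes sign. Hence no cell of positive measure is invariant. Only case (iii) remains: \emph{almost every pure state of a sign observable has infinite entanglement}.

Finally, take the original parameters $\tilde\omega=2\omega$ and $\tau=\pi/\omega$. The state supported on $q_1+q_2\ge0$, which was the original example, has a density. By Proposition~\ref{prop:vac} its time-averaged entanglement is at least $\ln(9/8)$. This sampling period is resonant, however, and
\[
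 \Phi^\tau(q_1,q_2,p_1,p_2)=-(q_2,q_1,p_2,p_1).
\]
The global observable $f=(q_1-q_2,\,q_1+q_2)$ then reveals the positions and nothing else. Its pure states have sharp positions and independent Maxwellian momenta. They are not pure for $\Theta(p_1)$, yet they are separable. So the earlier criterion is strictly weaker than ours, and non-resonance cannot be dropped from Theorem~\ref{thm}.

\section{Conclusions}
\label{sec:concl}

For the systems and observation schemes of Theorem~\ref{thm}, epistemic entanglement requires no tuning of the frequencies and no special partition. It accompanies almost every cell that the observer cannot resolve into points, however weak the coupling. Its amount is the entropy for discrete states and is infinite for all other singular states. For the remaining states of a harmonic network, the optimal lower bound is set by the quantum ground state, although no uncertainty relation has been imposed on the observer. All of these states are ordinary probability measures, so none violates a Bell inequality.

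Two questions remain open for anharmonic chains. We have not obtained a positive lower bound in case (ii) that is uniform in the observable. For sampled observation we have proved entanglement at almost every instant, but not at the sampling times themselves.

\end{document}
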